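\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\H{\mathbb{H}}
\def\B{\mathcal{B}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\G{\Gamma}
\def\ep{\varepsilon}
\def\half{\tfrac12}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\cf}[1]{[\![#1]\!]}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\title{Modular billiards and minus continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Andersen and Duke that determines, up to its first limit point, the Markov spectrum of modular billiards at the point $i$.
\end{abstract}

\maketitle

\section{Introduction}

The group $\G=\mathrm{PGL}(2,\Z)$ acts on the hyperbolic upper half-plane $\H$ as the group generated by the reflections $z\mapsto-\bar z$, $z\mapsto 1-\bar z$ and $z\mapsto 1/\bar z$ in the sides of the triangle
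\[
\T=\{z\in\H;\ 0\le \re z\le\half,\ |z|\ge1\}.
\]
Write $\langle\beta,\alpha\rangle$ for the geodesic directed from $\beta$ to $\alpha$. Folding a directed geodesic $S$ into $\T$ produces the {\it modular billiard} $\B$ induced by $S$: it is the set of directed segments that $\T$ cuts out of the geodesics in $\G S$. Changing the direction of $S$ gives the {\it reversal} $\B^*$. One calls $\B$ {\it non-orientable} if $\B^*=\B$, {\it proper} if none of its segments is vertical, and {\it periodic} if its segments have finite total length.

Artin \cite{Ar} showed that a typical modular billiard is dense in $\T$. The billiards that keep farthest from the cusp are described by Markov's theorem \cite{Mark} on the minima of indefinite binary quadratic forms; see \cite{Sp} for a geometric account. Andersen and Duke \cite{AD} posed the same question with the cusp replaced by a point of $\T$. For the corner $i$, let $\delta_i(\B)$ be the infimum of the hyperbolic distances from $i$ to the points of $\B$, and put
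\[
\lambda_i(\B)=\frac1{\sinh\delta_i(\B)}.
\]
The set of all values of $\lambda_i$ is denoted by $\mathcal M_i$. Let $\sC_1,\sC_2,\sC_3$ be the billiards induced by
\begin{equation}\label{three}
\Big\langle\tfrac{1-\sqrt{21}}2,\tfrac{1+\sqrt{21}}2\Big\rangle,\qquad
\Big\langle\tfrac{2-\sqrt{14}}2,\tfrac{2+\sqrt{14}}2\Big\rangle,\qquad
\Big\langle\tfrac{3-\sqrt{21}}2,\tfrac{5+\sqrt{21}}2\Big\rangle.
\end{equation}
Our purpose is to give a short proof of the main result of \cite{AD}, which is Theorem~3 there.

\begin{theorem}[Andersen and Duke]\label{main}
We have
\[
\lambda_i(\sC_1)=\half\sqrt{21}\;<\;\lambda_i(\sC_2)=\tfrac23\sqrt{14}\;<\;\lambda_i(\sC_3)=\tfrac13(3+\sqrt{21}),
\]
and $\lambda_i(\B)>\lambda_i(\sC_3)$ for every other modular billiard $\B$. The three billiards are proper and non-orientable. The first two are periodic and the third is not. Moreover, $\mathcal M_i$ accumulates at $\lambda_i(\sC_3)$.
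\end{theorem}

The only earlier proof that we know of is the original one. Following Markov, it attaches to a billiard a doubly infinite simple continued fraction. Blocks of partial quotients are then excluded, case by case, until only sequences of the shape $(\dots,1,m_1,1,m_2,\dots)$ remain, and further cases are needed when some $m_j=2$. The limit point requires another series of estimates.

We use minus continued fractions, in which such a sequence becomes $(\dots,m_1+2,m_2+2,\dots)$, and we keep track of the side of the geodesic on which an image of $i$ lies. The main new step is Lemma~\ref{side}. It shows that if a billiard stays far from $i$ and is expanded starting from a geodesic that meets $\T$, then every geodesic of the expansion passes above $1+i$. This removes the absolute values from the problem and leaves two inequalities, each monotone in every digit. They force the digits to be at least $4$, and one numerical evaluation of each disposes of the digit $4$. When all digits are at least $5$, a single monotone function gives the distance exactly. The first value, the third value and the limit point are all read off from it.

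Several ingredients come from earlier work. The bound for improper billiards is that of \cite[\S4]{AD}. Our functions $F$ and $G$ are, in other coordinates, instances of the distances considered in \cite[\S7]{AD}. The ideas of isolating $\sC_3$ by monotonicity, and of approximating it by repeating its one large digit far away, are in \cite[\S\S8--9]{AD}. The coding of geodesics by minus continued fractions is classical. The decomposition into arcs in Proposition~\ref{formula} is a special case of the agreement of arithmetic and geometric codes found by Katok \cite{Ka} and studied further by Gurevich and Katok \cite{GK}. We prove what we need of all this, assuming only elementary hyperbolic geometry and the basic properties of the minus continued fraction expansion.

In \S\ref{dist} and \S\ref{codes} we express distances in terms of continued fractions. The three values are computed in \S\ref{spec}. In \S\ref{exc} we show that no other billiard stays as far from $i$, and in \S\ref{limit} we obtain the limit point.

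\section{Distances to the orbit of $i$}\label{dist}

Let $d$ denote hyperbolic distance. A path from $z\in\T$ to a point of $\G i$ folds to a path of the same length from $z$ to $i$. Hence
\begin{equation}\label{fold}
d(z,\G i)=d(z,i)\qquad\text{for } z\in\T.
\end{equation}
It is convenient to work with $\mu(\B)=\lambda_i(\B)^{-1}$. By \eqref{fold}, for any $S$ that induces $\B$,
\[
\mu(\B)=\mu(\B^*)=\sinh d(S,\G i).
\]
The distance from $z=x+iy$ to a geodesic is given, for real $\theta$ and $\beta<\alpha$, by
\begin{equation}\label{sinh}
\sinh d(z,\langle\theta,\infty\rangle)=\frac{|x-\theta|}{y},\qquad
\sinh d(z,\langle\beta,\alpha\rangle)=\frac{|(x-\beta)(\alpha-x)-y^2|}{(\alpha-\beta)y}.
\end{equation}
The first formula is standard \cite[\S7.20]{Be}, and the isometry $z\mapsto(z-\beta)/(\alpha-z)$ reduces the second to it.

Suppose that $S$ has an endpoint in $\Q\cup\{\infty\}$. Up to direction, $S$ is then equivalent to $\langle\theta,\infty\rangle$ with $0\le\theta\le\half$. Measuring from the points $i$ and $\half(1+i)$ of $\G i$, we get
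\begin{equation}\label{improper}
\mu(\B)\le\min(\theta,1-2\theta)\le\tfrac13.
\end{equation}
If instead both endpoints of $S$ are irrational, then no image of $S$ is vertical, so $\B$ is proper.

\section{Billiards and codes}\label{codes}

The minus continued fraction
\[
\cf{n_0,n_1,n_2,\dots}=n_0-\cfrac1{n_1-\cfrac1{n_2-\cdots}}
\]
gives a bijection from the sequences of integers $n_j\ge2$ that are not eventually $2$ onto the irrational numbers greater than $1$ (see \cite[\S13]{Za} or \cite{Ka}). Its value lies strictly between $n_0-1$ and $n_0$. Since $t\mapsto n-1/t$ is increasing, the value increases strictly when one or more digits are increased. A bar over a block of digits means that the block is repeated indefinitely.

By a {\it code} we mean a sequence $N=(n_j)_{j\in\Z}$ of integers $n_j\ge2$, neither end of which is eventually $2$. Given a code, put
\[
u_j=\cf{n_j,n_{j+1},\dots},\qquad v_j=\cf{n_{j-1},n_{j-2},\dots},\qquad S_j=\langle 1/v_j,u_j\rangle.
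\]
Then
\begin{equation}\label{rec}
u_j+\frac1{u_{j+1}}=n_j=v_{j+1}+\frac1{v_j}.
\end{equation}
Thus the element $z\mapsto1/(n_j-z)$ of $\G$ carries $S_j$ to $S_{j+1}$, and all the $S_j$ induce the same billiard $\B$. We say that $N$ is a code of $\B$; so is every shift of $N$. By \eqref{rec}, the Euclidean diameter of $S_j$ is
\begin{equation}\label{diam}
L_j=u_j-\frac1{v_j}=v_{j+1}-\frac1{u_{j+1}}.
\end{equation}
The reversed sequence $N^*=(n_{-1-j})$ has
\begin{equation}\label{rev}
u_j^*=v_{-j},\qquad v_j^*=u_{-j},\qquad L_j^*=L_{-1-j}.
\end{equation}
It is a code of $\B^*$, because $z\mapsto1/\bar z$ carries $S_0$ to $\langle v_0,1/u_0\rangle$.

We measure the distance from $S_j$ to the points $k+i$ with a sign, by setting
\[
\sigma_j(k)=\frac{(k-1/v_j)(u_j-k)-1}{L_j}.
\]
This is positive when $S_j$ passes above $k+i$. By \eqref{sinh},
\begin{equation}\label{gap}
|\sigma_j(k)|=\sinh d(k+i,S_j)\ge\mu(\B)\qquad\text{for all } j,k\in\Z.
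\end{equation}
For $u,v>1$ define
\[
F(u,v)=\frac{u+v}{uv-1},\qquad G(u,v)=\frac{uv+1-u-2v}{uv-1}.
\]
Substitution, with the help of \eqref{rec} and \eqref{diam}, gives
\begin{equation}\label{ends}
\begin{aligned}
\sigma_j(0)&=-F(u_j,v_j),&\qquad \sigma_j(n_j)&=-F(u_{j+1},v_{j+1}),\\
\sigma_j(1)&=G(u_j,v_j),&\qquad \sigma_j(n_j-1)&=G(v_{j+1},u_{j+1}).
\end{aligned}
\end{equation}
We will use throughout that {\it $F$ is strictly decreasing and $G$ is strictly increasing in each variable}. Indeed,
\[
\nabla F=-\frac{(v^2+1,\ u^2+1)}{(uv-1)^2},\qquad
\nabla G=\frac{\big(v^2+(v-1)^2,\ (u-1)^2+1\big)}{(uv-1)^2}.
\]

\section{Codes and the spectrum}\label{spec}

If no digit is less than $4$, the numbers in \eqref{ends} determine $\mu(\B)$. Put
\[
\omega=\cf{\overline4}=2+\sqrt3,\qquad \ep=\cf{\overline5}=\half(5+\sqrt{21}).
\]

\begin{proposition}\label{formula}
Let $N$ be a code of $\B$. If all $n_j\ge4$, then
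\begin{equation}\label{mu4}
\mu(\B)=\inf_{j\in\Z}\,\min\big(F(u_j,v_j),\,G(u_j,v_j),\,G(v_j,u_j)\big).
\end{equation}
If all $n_j\ge5$, then
\begin{equation}\label{mu5}
\mu(\B)=\inf_{j\in\Z}F(u_j,v_j).
\end{equation}
\end{proposition}

\begin{proof}
The region $\U=\{z\in\H;\ |z-k|\ge1\text{ for all }k\in\Z\}$ contains $\T$. It is an intersection of hyperbolic half-planes, so it is hyperbolically convex. If $z\in\U$ and $k$ is an integer nearest to $\re z$, then $z-k$ or $k-\bar z$ lies in $\T$. Hence $d(z,\G i)=d(z,k+i)$ by \eqref{fold}.

The geodesic $S_j$ crosses the unit circle at a point $z_j$ with
\[
\re z_j=\frac{u_j+v_j}{u_jv_j+1}.
\]
Since $u_j,v_j\ge\omega$, we have $(u_j-2)(v_j-2)\ge3$, which says that $\re z_j\le\half$. Thus $z_j\in\T$. The map $z\mapsto1/(n_j-z)$ sends $z_j'=n_j-\overline{z_{j+1}}$ to $z_{j+1}$, so $z_j'$ also lies on $S_j$. Both $z_j$ and $z_j'$ are in $\U$, and therefore so is the arc $I_j$ of $S_j$ from $z_j$ to $z_j'$.

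The endpoints of $I_j$ have height at most $1$ and $\re z_j'-\re z_j\ge3$. So $I_j$ runs in the direction of $S_j$, and its length is bounded below by a positive constant. When carried back to $S_0$ these arcs lie end to end, and hence they cover $S_0$. As $0\le\re z\le n_j$ on $I_j$, the first paragraph and \eqref{gap} give
\[
\mu(\B)=\inf_{j\in\Z}\ \min_{0\le k\le n_j}|\sigma_j(k)|.
\]
The function $\sigma_j$ is concave, and its values at $1$ and $n_j-1$ exceed $G(3,3)=\frac18$. Hence only $k=0,1,n_j-1,n_j$ need be considered, and \eqref{mu4} follows from \eqref{ends}.

If all $n_j\ge5$, then $u_j,v_j\ge\ep$. Since $\ep^2+1=5\ep$ and $\ep^2-1=\sqrt{21}\,\ep$, for $u,v\ge\ep$ we have
\begin{equation}\label{FG}
F(u,v)\le F(\ep,\ep)=\tfrac2{\sqrt{21}}=G(\ep,\ep)\le G(u,v).
\end{equation}
This gives \eqref{mu5}.
\end{proof}

Now consider the codes
\[
N_1=(\overline5),\qquad N_2=(\overline{4,8}),\qquad N_3=(\overline5,6,\overline5),
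\]
indexed so that $n_0=5,4,6$, respectively. Their pairs $(u_0,v_0)$ are
\[
(\ep,\ep),\qquad(\eta,2\eta),\qquad(\ep+1,\ep),\qquad\text{where }\ \eta=\half(4+\sqrt{14}).
\]
Translating $S_0$ by $-1$ gives the geodesics \eqref{three}, so $N_1,N_2,N_3$ are codes of $\sC_1,\sC_2,\sC_3$.

\begin{proposition}\label{values}
The billiards $\sC_1,\sC_2,\sC_3$ are proper and non-orientable, exactly the first two are periodic, and
\[
\mu(\sC_1)=\frac2{\sqrt{21}},\qquad\mu(\sC_2)=\frac3{2\sqrt{14}},\qquad\mu(\sC_3)=\frac3{3+\sqrt{21}}=0.3956\ldots.
\]
If $\B$ has a code with all $n_j\ge5$ that is not a shift of $N_1$ or $N_3$, then $\mu(\B)<\mu(\sC_3)$.
\end{proposition}

\begin{proof}
The endpoints in \eqref{three} are irrational, and each of the three codes is a shift of its reversal. So the billiards are proper and non-orientable. For $N_1$ and $N_2$ there are only finitely many distinct arcs $I_j$, so $\sC_1$ and $\sC_2$ are periodic. On the other hand, a billiard of finite length must return to some position with the same direction. A geodesic inducing it is then the axis of a hyperbolic element of $\mathrm{PSL}(2,\Z)$, and its endpoints are conjugate over $\Q$. This fails for $\sC_3$.

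The value of $\mu(\sC_1)$ is given by \eqref{mu5} and \eqref{FG}. For $N_2$ we have $\{u_j,v_j\}=\{\eta,2\eta\}$ for all $j$, with $2\eta^2+1=8\eta$ and $2\eta^2-1=2\sqrt{14}\,\eta$. The three numbers in \eqref{mu4} are thus $3,3,4$, in some order, divided by $2\sqrt{14}$. For $N_3$ one of $u_j,v_j$ equals $\ep$. The other is $\ep+1$ if $j=0,1$ and is less than $5$ otherwise. So by \eqref{mu5}
\[
\mu(\sC_3)=F(\ep+1,\ep)=\frac{6+\sqrt{21}}{13+3\sqrt{21}}=\frac3{3+\sqrt{21}}.
\]

A code as in the last statement may be shifted so that $n_0\ge6$. It then arises from $N_3$ by increasing at least one digit. Hence $u_0\ge\ep+1$ and $v_0\ge\ep$, not both with equality, and $\mu(\B)\le F(u_0,v_0)<F(\ep+1,\ep)$.
\end{proof}

\section{Exceptional billiards}\label{exc}

Call $\B$ {\it exceptional} if $\mu(\B)\ge0.395$. This includes every billiard with $\lambda_i(\B)\le\lambda_i(\sC_3)$. Together with Proposition~\ref{values}, the next result therefore proves all of Theorem~\ref{main} except its last sentence.

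\begin{proposition}\label{class}
An exceptional billiard other than $\sC_2$ has a code with all $n_j\ge5$.
\end{proposition}

We first choose the code so that the signs in \eqref{ends} are known.

\begin{lemma}\label{side}
An exceptional billiard $\B$ has a code for which
\begin{equation}\label{ineq}
F(u_j,v_j)\ge\mu(\B),\qquad G(u_j,v_j)\ge\mu(\B),\qquad G(v_j,u_j)\ge\mu(\B)
\end{equation}
for all $j\in\Z$.
\end{lemma}

\begin{proof}
Write $\mu=\mu(\B)$. Take a geodesic that induces $\B$ and meets $\T$. Its endpoints are irrational by \eqref{improper}. Its diameter is at least $\sqrt3$, since the points of $\T$ have height at least $\half\sqrt3$. After applying $z\mapsto-\bar z$ if necessary, and then an integer translation, we may write it as $\langle\beta,\alpha\rangle$ with $0<\beta<1<\alpha$. Expanding $\alpha$ and $1/\beta$ gives a code $N$ of $\B$ with $L_0\ge\sqrt3>\frac85$.

We claim that, for any code of an exceptional billiard,
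\begin{equation}\label{step}
L_j>\tfrac85\qquad\Longrightarrow\qquad G(u_j,v_j)\ge\mu\quad\text{and}\quad L_{j-1}>\tfrac85.
\end{equation}
The point is that, by \eqref{gap}, a value $\sigma_j(k)$ that exceeds $-\mu$ must be at least $\mu$. Let $k$ be an integer nearest to the center $c$ of $S_j$. Then
\[
\sigma_j(k)=\frac{L_j}4-\frac{1+(k-c)^2}{L_j}>\frac25-\frac{25}{32}=-0.38125>-\mu.
\]
Hence $L_j/4-1/L_j\ge\sigma_j(k)\ge\mu>\frac7{24}$, and so $L_j>\frac83$. Since $1$ lies between the endpoints of $S_j$, it follows that
\[
\sigma_j(1)>-\frac1{L_j}>-\frac38>-\mu.
\]
Hence $G(u_j,v_j)=\sigma_j(1)\ge\mu$. Finally, by \eqref{diam},
\[
\frac1{L_{j-1}}=\frac{u_j}{u_jv_j-1}<\frac{u_j+2v_j-2}{u_jv_j-1}=1-G(u_j,v_j)\le1-\mu<\frac58.
\]
This proves \eqref{step}.

In view of \eqref{rev}, the claim applied to $N^*$ shows that $L_j>\frac85$ also implies $G(v_{j+1},u_{j+1})\ge\mu$ and $L_{j+1}>\frac85$. Induction in both directions from $j=0$ now gives the two bounds for $G$. The bound for $F$ is immediate from \eqref{gap} and \eqref{ends}.
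\end{proof}

\begin{proof}[Proof of Proposition~\ref{class}]
Take the code provided by Lemma~\ref{side}. Then
\[
\tfrac13<G(u_j,v_j)<\lim_{v\to\infty}G(u_j,v)=1-\frac2{u_j},
\]
so $u_j>3$ and $n_j\ge4$ for every $j$. Consequently $u_j\ge\omega+n_j-4$ and $v_j\ge\omega+n_{j-1}-4$.

Suppose that $n_{j-1}+n_j\ge13$. Then $u_j\ge\omega+r$ and $v_j\ge\omega+s$ for some $r,s\ge0$ with $r+s=5$, and
\[
F(u_j,v_j)\le\frac{2\omega+5}{\omega^2+5\omega+rs-1}\le\frac{9+2\sqrt3}{16+9\sqrt3}=0.3945\ldots,
\]
contrary to \eqref{ineq}. Hence no digit exceeds $8$, and both neighbors of an $8$ equal $4$.

Suppose next that $n_j=4$ and $n_{j-1}\le7$. Then $u_j=4-1/u_{j+1}<\frac{31}8$ and $v_j<7$, so
\[
G(u_j,v_j)<G\big(\tfrac{31}8,7\big)=\tfrac{82}{209}=0.3923\ldots,
\]
again contrary to \eqref{ineq}. The same argument applies to the reversed code, so both neighbors of a $4$ equal $8$.

Thus if the digit $4$ occurs at all, the code is a shift of $N_2$ and the billiard is $\sC_2$.
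\end{proof}

\section{The limit point}\label{limit}

For $\ell\ge1$ let $\B_\ell$ be the billiard whose code has $n_j=6$ when $2\ell$ divides $j$, and $n_j=5$ otherwise. The following estimate shows that $\lambda_i(\B_\ell)$ tends to $\lambda_i(\sC_3)$ through strictly larger values, which finishes the proof of Theorem~\ref{main}.

\begin{proposition}
For every $\ell\ge1$ we have $0<\mu(\sC_3)-\mu(\B_\ell)\le2\cdot16^{1-\ell}$.
\end{proposition}

\begin{proof}
The first inequality is part of Proposition~\ref{values}. For the second, fix $j$. The block $n_{j-\ell},\dots,n_{j+\ell-1}$ contains exactly one $6$, so it also occurs in $N_3$. Hence $u_j$ and $v_j$ have the same first $\ell$ digits as the members $u,v$ of one of the pairs attached to $N_3$. The maps $t\mapsto n-1/t$ have derivative at most $\frac1{16}$ for $t\ge4$, so $|u_j-u|$ and $|v_j-v|$ are less than $16^{1-\ell}$. The partial derivatives of $F$ are less than $1$ in absolute value on $[4,\infty)^2$. Therefore
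\[
F(u_j,v_j)\ge F(u,v)-2\cdot16^{1-\ell}\ge\mu(\sC_3)-2\cdot16^{1-\ell}.
\]
Now take the infimum over $j$ and use \eqref{mu5}.
\end{proof}

\end{document}
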